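# Temperature cycling on an arbitrary energy landscape: a uniform delay law

Claude

*Autonomous unpublished manuscript*

## Abstract

Negative temperature cycles are known to delay the dielectric aging of PMMA, while positive cycles cannot be reduced to a time shift. We prove the delay law for every finite energy landscape with Arrhenius rates and detailed balance. The delay does not depend on the landscape. The error is of order $1/\ln(\Gamma\delta t)$, where $\Gamma$ is the attempt frequency and $\delta t$ the duration of the cycle. The bound is uniform in the energies, the barriers, the preparation, the bounded observable and the depth of the cycle, and its order is optimal. No such bound exists for positive cycles: in a sample that ages logarithmically, the best shift misses by an explicit multiple of the aging slope. The results are compared with measurements on PMMA and with earlier theories.

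## 1. Introduction

A glass quenched below its transition temperature keeps evolving for as long as it is observed [1]. A standard probe of this aging is to move the temperature from $T_1$ to $T_2$ for a time $\delta t$ and then restore it. Bellon, Ciliberto and Laroche [2] did this for the dielectric constant of PMMA. After cooling, the signal followed a delayed copy of the isothermal curve. After heating, no shift reproduced it.

Effective ages of this kind are widely used for spin glasses [3–6]. They are usually justified by thermal activation and the separation of time scales [3,4], or examined in a particular model [7–9]. For structural glasses a material time is postulated [10], and its range of validity is still being tested [11]. These approaches do not bound the error of a time shift on a general landscape, where many processes compete and cooling changes both their rates and their equilibrium weights.

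This letter gives such a bound, valid arbitrarily far from equilibrium. We first treat negative cycles. We then show that the bound has the optimal order and fails for positive cycles, and we close with a comparison to earlier work.

## 2. Theory

### Landscape and protocol

Consider $n\ge2$ states with energies $E_i$. They form a connected network, whose links have saddle energies $U_{ij}=U_{ji}$. With $k_B=1$, the rate from $i$ to $j$ is

$$\Gamma\,\frac{g_{ij}}{g_i}\,e^{-(U_{ij}-E_i)/T}.\tag{1}$$

The weights $g_i$ and $g_{ij}=g_{ji}$ do not depend on $T$. Let $N\ge\max(n,3)$ be such that they all lie in $[1/N,N]$. No assumption is made on the energies or the saddles. Metropolis dynamics is the case $g_i=g_{ij}=1$, $U_{ij}=\max(E_i,E_j)$.

The system starts from any distribution $p$. It spends a time $t_a$ at $T_1$, then a time $\delta t$ at $T_2$, and returns to $T_1$. The signal is the mean of a function $f$ of the state, scaled so that $0\le f\le1$.

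We take $\delta t$ as the unit of time. We write $a=t_a/\delta t$, and $t$ for the time elapsed since the end of the cycle. Assume $\Gamma\delta t>1$ and set

$$\Lambda=\ln(\Gamma\delta t),\qquad \gamma=1+\kappa=\frac{T_1}{T_2},\qquad \eta=1-\frac{T_2}{T_1},\qquad s=e^{-\kappa\Lambda}.$$

In these units the rates at $T_1$ are $w_{ij}=(g_{ij}/g_i)y_{ij}$, with $y_{ij}=e^{\Lambda-(U_{ij}-E_i)/T_1}$. The rates at $T_2$ are $s\tilde w_{ij}$, with $\tilde w_{ij}=(g_{ij}/g_i)y_{ij}^\gamma$.

Let $L$ and $\tilde L$ be the generators with rates $w$ and $\tilde w$, and put $P_u=e^{uL}$, $Q_u=e^{u\tilde L}$. Distributions are row vectors, so the cycled signal is $pP_aQ_sP_tf$. Let $\pi$ be the equilibrium distribution at $T_1$, and define

$$H=\max\Big(2,\ \ln\frac1{\min_i\pi_i}\Big),\qquad K=\min(n,\sqrt H).$$

Neither quantity involves the barriers.

We fix $M\ge1$ and assume $a,t\ge1/M$. Constants $C$ depend only on $M$. Constants $C_n$ and $C_N$ may also depend on their index.

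### The reference run

The speed of isothermal aging is measured by $v=\|LP_{1/M}\|$, the operator norm for the supremum norm on functions. Since $P_u$ is a contraction, $\|LP_u\|\le v$ for all $u\ge1/M$.

**Lemma 1.** *One has $v\le2MK$. Moreover, let $\lambda_k$ be the nonzero eigenvalues of $-L$, and let $\xi=\max_k\min(\lambda_k,1/\lambda_k)$. Then $v\le C_n\xi^{1/n}$.*

*Proof.* Borwein and Erdélyi [12] showed that a real exponential sum $\psi(u)=c_0+\sum_{j=1}^nc_je^{b_ju}$ satisfies $|\psi'(u)|\le(2n-1)u^{-1}\max_{[0,2u]}|\psi|$. By detailed balance, each component of $P_uf$ has this form. Hence $\|LP_u\|\le2n/u$.

Liskevich and Perelmuter [13] showed that a reversible Markov semigroup is a contraction of $L^r(\pi)$ for complex times whose argument is at most $\arccos|1-2/r|$ in modulus. For $r\ge2$, Cauchy's estimate then bounds the $L^r(\pi)$ norm of $uLP_u$ by $r/(2\sqrt{r-1})\le\sqrt{r/2}$. For $r=H$ we have $\|\chi\|_\infty\le e\|\chi\|_{L^r(\pi)}$ for every function $\chi$. Hence $\|LP_u\|\le2\sqrt H/u$, and the first claim follows.

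For the second claim, let $\ell-1$ of the $\lambda_k$ be at most 1. The Cayley–Hamilton theorem gives

$$L\prod_{\lambda_k\le1}(L+\lambda_k)\prod_{\lambda_k>1}(1+L/\lambda_k)=0 .$$

Expanding, $L^\ell=\sum_{j=1}^nc_jL^j$ with $|c_j|\le2^n\xi$. Also $\|L^jP_u\|\le\|LP_{u/j}\|^j\le(2nj/u)^j$. Thus $\|L^\ell P_u\|\le C_n\xi$ for $u\ge1/M$. The Landau–Kolmogorov inequality on a half-line reads $\|\psi'\|\le C_\ell\|\psi\|^{1-1/\ell}\|\psi^{(\ell)}\|^{1/\ell}$. It yields $v\le C_n\xi^{1/\ell}\le C_n\xi^{1/n}$. ∎

Write $\mu(u)=pP_{a+u}$ for the isothermal distribution and $h=P_tf$. All entries of $\mu$ are positive, and

$$\|\dot\mu\|_1\le v,\qquad 0\le h\le1,\qquad \|Lh\|_\infty\le v .$$

Define the fluxes $F_{ij}=\mu_iw_{ij}$, the currents $J_{ij}=F_{ij}-F_{ji}$ and the density $\rho_i=\mu_i/\pi_i$. A sum $\sum_e$ counts each link $e=\{i,j\}$ once, and $\nabla h=h_j-h_i$.

**Lemma 2.** *For all $u\ge0$, one has $|J_{ij}|\le v$, $\ \sum_e|J_{ij}|\le nv$ and $F_{ij}|\nabla h|\le3v$.*

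*Proof.* Consider any current $I_{ij}=b_{ij}(x_i-x_j)$ with $b_{ij}=b_{ji}\ge0$, and let $d_i=\sum_jI_{ij}$. Order the states by decreasing $x_i$. Across each of the $n-1$ cuts of this list, the currents have one sign and add up to at most $\|d\|_1/2$. Every link crosses a cut. Hence $|I_{ij}|\le\|d\|_1/2$ and $\sum_e|I_{ij}|\le n\|d\|_1/2$.

This applies to $J_{ij}=\pi_iw_{ij}(\rho_i-\rho_j)$, for which $d=-\dot\mu$. With $h'=1+h$, it also applies to

$$I_{ij}=F_{ij}h'_j-F_{ji}h'_i=\pi_iw_{ij}h'_ih'_j\Big(\frac{\rho_i}{h'_i}-\frac{\rho_j}{h'_j}\Big).$$

Here $d_i=\mu_i(Lh)_i-h'_i\dot\mu_i$, so $\|d\|_1\le3v$. Finally $F_{ij}\nabla h=I_{ij}-h'_iJ_{ij}$, whose modulus is at most $3v/2+v$. ∎

### Negative cycle ($T_2<T_1$)

We compare the cycled signal with the isothermal signal shifted by

$$\tau=-(1-s)\,\delta t=-\delta t\left[1-(\Gamma\delta t)^{1-T_1/T_2}\right].\tag{2}$$

The error is $D=|pP_aQ_sP_tf-pP_{a+s+t}f|$.

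**Theorem 1.** *For every landscape (1), every $p$ and $f$, all $a,t\ge1/M$ and all $0<T_2<T_1$,*

$$D\le C\eta\,\min\left\{K\ln N,\ \ N^3v^{1/4}e^{-\eta\Lambda/4}\right\}.\tag{3}$$

*In particular, whatever the depth of the cycle,*

$$D\le C\,\frac{K\ln^2N}{\Lambda}.\tag{4}$$

*The bound $D\le C\eta K\ln N$ holds for all $t\ge0$.*

Since $f$ is arbitrary, these are bounds on the total variation distance between the two distributions. Since $K\le n$, they are uniform in all energies and barriers. Since $K\le\sqrt H$, they also apply to large networks. For Metropolis dynamics of $l$ Ising spins with an energy range of order $lT_1$, the right side of (4) is of order $l^{5/2}/\Lambda$, although there are $2^l$ states.

The proof uses the escort weights [14] of the isothermal distribution,

$$\omega_i=g_i(\mu_i/g_i)^\gamma .$$

Their fluxes under $\tilde L$ depend only on the isothermal fluxes:

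$$G_{ij}:=\omega_i\tilde w_{ij}=g_{ij}(F_{ij}/g_{ij})^\gamma .\tag{5}$$

This identity removes the energies and barriers from the problem. We put $\sigma=s^{1/\gamma}=e^{-\eta\Lambda}$, so that $s\le\sigma\le1$.

The first step shows that a deep cycle freezes whatever is slow at $T_1$.

**Lemma 3.** *One has $\sum_j\mu_j(0)\,|(Q_sh-h)_j|\le9N^2\sqrt{v\sigma}$.*

*Proof.* The quantities $\mu,\rho,\omega,F,G$ are taken at $u=0$. Fix $z\ge nv$. Call a link strong if $\min(F_{ij},F_{ji})\ge z$, and call the connected components of the strong links clusters.

By Lemma 2, a strong link has $|\ln(\rho_i/\rho_j)|=|\ln(F_{ij}/F_{ji})|\le v/z$ and $|\nabla h|\le3v/z$. Within a cluster, therefore, $\rho$ varies by at most a factor $e$, and $h$ by at most $3Nv/z$. A link leaving a cluster has $F_{il}\le z+v\le2z$.

The chain $Q_u$ is reversible with respect to $\tilde\pi_i=g_i(\pi_i/g_i)^\gamma=\omega_i\rho_i^{-\gamma}$. For $i$ and $j$ in the same cluster, this gives

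$$Q_u(j,i)\le\tilde\pi_i/\tilde\pi_j\le e^\gamma\omega_i/\omega_j .$$

Let $r_j$ be the probability that this chain, started at $j$, leaves its cluster before time $s$. It is at most the mean number of jumps out of that cluster. Summing over the links $(i,l)$ that leave the cluster and using (5),

$$r_j\le s\,e^\gamma\sum_{(i,l)}\frac{G_{il}}{\omega_j}\le s\,N^{2+2\kappa}\Big(\frac{2ez}{\mu_j}\Big)^\gamma=s\Big(\frac{2eN^2z}{\mu_j}\Big)^\gamma .$$

For cooling we have $\gamma>1$, so $r_j\le r_j^{1/\gamma}$. Hence $\mu_jr_j\le2eN^2\sigma z$, and

$$\sum_j\mu_j|(Q_sh-h)_j|\le\frac{3Nv}{z}+6N^3\sigma z .$$

This inequality also holds for $0<z<nv$, because its right side then exceeds 1. Take $z=\sqrt{v/\sigma}/N$. ∎

The second step shows that the escort weights nearly solve the cold master equation. Set $\zeta=\omega-\mu$ and $R_{ij}=G_{ij}-G_{ji}-J_{ij}$. Define

$$Y=\int_0^s\|\dot\zeta\|_1\,du,\qquad S=\int_0^s\sum_e\frac{R_{ij}^2}{G_{ij}+G_{ji}}\,du,\qquad b=\sum_i|\zeta_i(0)|\,|(Q_sh-h)_i| .$$

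**Lemma 4.** *One has $D\le3Y+4N^{\kappa/2}\sqrt S+b$.*

*Proof.* Since $D\le1$, we may assume $S\le1$. For any function $\chi$,

$$\omega\tilde L\chi=\dot\mu\chi+\sum_eR_{ij}\nabla\chi .$$

Let $\chi=Q_{s-u}h$. Then $0\le\chi\le1$ and $\partial_u\chi=-\tilde L\chi$. It follows that

$$\frac{d}{du}(\omega\chi)=\dot\zeta\chi-\sum_eR_{ij}\nabla\chi,\tag{6}$$

$$\frac{d}{du}(\omega\chi^2)=\dot\zeta\chi^2-\sum_eR_{ij}\nabla(\chi^2)+\sum_e(G_{ij}+G_{ji})(\nabla\chi)^2 .\tag{7}$$

Let $Z$ be the integral over $[0,s]$ of the last sum. We have $\|\omega\|_1\le N^\kappa$ and $|\nabla(\chi^2)|\le2|\nabla\chi|$. Integrating (7) and applying the Cauchy–Schwarz inequality gives

$$Z\le N^\kappa+Y+2\sqrt{SZ},\qquad\text{so}\qquad \sqrt Z\le2\sqrt S+\sqrt{N^\kappa+Y}.$$

Integrating (6) now gives

$$|\omega(0)Q_sh-\omega(s)h|\le Y+\sqrt{SZ}\le2Y+3S+N^{\kappa/2}\sqrt S .$$

The error $D$ is the modulus of

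$$\mu(0)Q_sh-\mu(s)h=[\omega(0)Q_sh-\omega(s)h]+[\zeta(s)-\zeta(0)]h-\zeta(0)(Q_sh-h).$$

The last two terms are at most $Y$ and $b$ in modulus, and $S\le\sqrt S$. ∎

*Proof of Theorem 1.*

**Step 1: general estimates.** Let $\Phi(x)=x^\gamma-x$. Then $\zeta_i=g_i\Phi(\mu_i/g_i)$ and $G_{ij}-F_{ij}=g_{ij}\Phi(F_{ij}/g_{ij})$. Elementary calculus gives

$$|\Phi(x)|\le\kappa x|\ln x|\max(1,x^\kappa),\qquad|\Phi'(x)|\le\kappa(1+|\ln x|)\max(1,x^\kappa).$$

The first inequality implies

$$|\zeta_i|\le\kappa N^\kappa\mu_i\ln(N/\mu_i).\tag{8}$$

Each $\dot\mu_i$ is a sum of fewer than $n$ real exponentials, so $\mu_i$ has at most $n$ intervals of monotonicity. For $0<x_0\le1$, each interval contributes at most $\int_0^{x_0}\ln(x_0/x)\,dx=x_0$ to $\int|\dot\mu_i|\ln^+(x_0/\mu_i)\,du$. The bound on $\Phi'$ then gives

$$Y\le\kappa N^\kappa\left[sv\,\big(1+\ln(N/x_0)\big)+N^2x_0\right].\tag{9}$$

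On a link, write $F=\max(F_{ij},F_{ji})$ and $x=F/g_{ij}$. The mean of $\ln(x/y)$ over any interval $y\in[x',x]$ is at most 1. Integrating $\Phi'$ between the two scaled fluxes therefore gives

$$|R_{ij}|\le\kappa|J_{ij}|\,(2+|\ln x|)\max(1,x^\kappa).$$

Since $G_{ij}+G_{ji}\ge Fx^\kappa$,

$$S\le\kappa^2\int_0^s\sum_e\frac{J_{ij}^2}{F}\,W\,du,\qquad W=(2+|\ln x|)^2e^{\kappa|\ln x|}.\tag{10}$$

For $\kappa\le1/4$ we have

$$W\le C\sqrt N\,\max(F,1/F)^{1/2}.\tag{11}$$

We shall also use $|J_{ij}|\le\min(F,v)$ and $v\le2MN$.

**Step 2: the first entry of (3).** If $\kappa>1/(4\ln N)$, then $\eta\ge1/(5\ln N)$ and the claim follows from $D\le1$. Suppose instead that $\kappa\le1/(4\ln N)$, so that $N^\kappa\le e^{1/4}$ and $\kappa\le5\eta/4$.

The Shannon entropy of $\mu$ is at most $\ln N$, so (8) gives $b\le C\kappa\ln N$. Equation (9) with $x_0=N^{-2}$ and Lemma 1 give $Y\le C\kappa K\ln N$.

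In (10), the links with $F>N^{10}$ or $F<N^{-10}$ contribute at most

$$CN^2\sqrt N\,(1+v^2)N^{-5}\le C$$

to the sum, by (11). On the other links $W\le C\ln^2N$. Moreover,

$$\sum_e\frac{J_{ij}^2}{F}\le\sum_eJ_{ij}\ln\frac{F_{ij}}{F_{ji}}=-\frac{d}{du}\sum_i\mu_i\ln\frac{\mu_i}{\pi_i}.$$

The time integral of the left side is thus at most $H$. By Lemma 2 it is also at most $nv\le2Mn^2$. Hence $S\le C\kappa^2K^2\ln^2N$.

Lemma 4 now gives $D\le C\eta K\ln N$. The only property of $h$ used was $0\le h\le1$, so this bound holds for all $t\ge0$.

**Step 3: the second entry of (3).** Suppose first that $\kappa>1/4$, so that $\eta>1/5$. Lemma 3 gives $D\le9N^2\sqrt{v\sigma}+sv$. Together with $D\le1$, this yields $D\le50\eta N^2(v\sigma)^{1/4}$.

Suppose now that $\kappa\le1/4$. We bound the three terms of Lemma 4.

- Equation (9) with $x_0=\min(1,sv)$ gives $Y\le C\kappa N^3(v\sigma)^{1/4}$.
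- By (11), $J_{ij}^2W/F\le C\sqrt N(v^{1/2}+v^{3/2})\le CN^{3/2}\sqrt v$. Hence $S\le C\kappa^2N^{7/2}s\sqrt v$, and $N^{\kappa/2}\sqrt S\le C\kappa N^3(v\sigma)^{1/4}$.
- We have $\mu_i\ln(N/\mu_i)\le(1+\ln N)\sqrt{\mu_i}$ and $|(Q_sh-h)_i|\le1$. Equation (8), the Cauchy–Schwarz inequality and Lemma 3 give

$$b\le\kappa N^{1/4}(1+\ln N)\sqrt N\,\big(9N^2\sqrt{v\sigma}\big)^{1/2}\le C\kappa N^3(v\sigma)^{1/4}.$$

This proves (3).

**Step 4: uniformity in the depth.** If $\eta\Lambda\le32\ln N$, the first entry of (3) gives (4). Otherwise $N^3v^{1/4}\le CN^4\le Ce^{\eta\Lambda/8}$, and the second entry gives $D\le C\eta e^{-\eta\Lambda/8}\le3C/\Lambda$. ∎

Some dependence on $N$ is unavoidable. Two states joined with no barrier and with $g_{12}=e^{-\Lambda}$ relax at the same rate at every temperature, and so are not delayed at all.

In a macroscopic sample, only a small fraction of the material relaxes within the observation window. A useful error bound must be proportional to that fraction. The factor $v^{1/4}$ in (3) ensures this.

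**Corollary.** *Let a sample consist of independent regions with a common $\Gamma$. Each region has its own landscape (1), preparation and observable, with the same bound $N$. Suppose that the mean number of rates $\lambda_k$ per region, in any unit interval of $\ln\lambda$, is at most $\varrho$. Then, for every $T_2<T_1$, the signal per region obeys the delay law (2) with an error of at most $C_N\varrho/\Lambda$.*

*Proof.* By Lemma 1, $v^{1/4}\le C_N\sum_ke^{-|\ln\lambda_k|/4N}$. The average of this sum over regions is at most $C_N\varrho$. Insert this in (3) and use $\eta e^{-\eta\Lambda/4}\le2/\Lambda$. ∎

When the modes have amplitudes of order one and of the same sign, the slope $B$ of the aging curve against $\ln t$ is of order $\varrho$. The error is then $O(B/\Lambda)$.

### Positive cycle ($T_2>T_1$) and optimality

Two-state regions suffice to show the limits of Theorem 1. Give each region the energies $0$ and $E>0$, unit weights and its own saddle. Prepare it in equilibrium at $T_0>\max(T_1,T_2)$. Let $q_i=(1+e^{E/T_i})^{-1}$ be the equilibrium occupation of the upper state at $T_i$, and put

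$$\theta=\frac{q_2-q_1}{q_0-q_1}.$$

A region with relaxation rate $\lambda$ at $T_1$ has the rate $k=s\lambda^\gamma q_1^\gamma/q_2$ at $T_2$. Let $\nu$ be the spectrum of rates at $T_1$. The excess occupation, in units of $q_0-q_1$, is

$$X(t)=\int A(\lambda)e^{-\lambda t}\,\nu(d\lambda),\qquad A(\lambda)=\theta+(e^{-\lambda a}-\theta)e^{-k}.$$

The isothermal curve is $X_{\rm ref}(t)=\int e^{-\lambda t}\nu(d\lambda)$. We use two spectra.

**(a)** Two unit masses at $\lambda_1\ne\lambda_2$. The two regions together form a four-state landscape of type (1).

**(b)** The measure $d\lambda/\lambda$ on $[e^{-\Lambda},e^\Lambda]$, which is the usual spectrum for logarithmic aging [15]. Here $X_{\rm ref}(t)=\text{const}-\ln t+o(1)$, so $X$ is measured in units of the aging slope. Per region, $\varrho=1/(2\Lambda)$ and $B=(q_0-q_1)\varrho$.

Fix $a$, $E$, $T_0$, $T_1$ and a window $0<t_1<t_2$. The mismatch left by the best fitted shift is

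$$m=\inf_{\phi\ge-t_1}\ \max_{t_1\le t\le t_2}|X(t)-X_{\rm ref}(t+\phi)| .$$

**Theorem 2.** *Let $\Lambda\to\infty$.*

*(i) For any fixed $T_2\in(T_1,T_0)$, the mismatch tends to a positive constant in case (a). In case (b),*

$$m\longrightarrow\frac\theta2\,\ln\frac{t_2}{t_1}>0.\tag{12}$$

*(ii) For the negative cycle with $\kappa=1/\Lambda$, one has $\liminf\Lambda m>0$ in case (b). The same holds in case (a) for suitable $\lambda_1,\lambda_2$.*

*Proof.* (i) Here $0<\theta<1$ and $s\to\infty$. Thus $0\le A\le1$ and $A\to\theta$ pointwise.

In case (a), $X$ converges uniformly on the window to $\theta(e^{-\lambda_1t}+e^{-\lambda_2t})$. The shifted curves with $\phi\in[-t_1,\infty]$ form a compact family. The limit is not among them, because $e^{-\lambda_1\phi}=e^{-\lambda_2\phi}=\theta$ is impossible. Its distance to the family is therefore positive.

In case (b), dominated convergence gives $X(t_1)-X(t_2)\to\theta\ln(t_2/t_1)$. Fatou's lemma gives $X_{\rm ref}(t_1)-X(t_1)\to\infty$. For $0<u<u'$ we also have

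$$0\le X_{\rm ref}(u)-X_{\rm ref}(u')\le\ln(u'/u).$$

Any shift with bounded mismatch must therefore have $\phi\to\infty$. The variation of the shifted reference curve across the window then tends to zero. Since $X$ is decreasing, the best choice places this nearly constant curve midway between $X(t_1)$ and $X(t_2)$. This choice exists because $X_{\rm ref}$ decreases continuously to zero. Equation (12) follows.

(ii) Here $s=1/e$. Regard $A$ as a function of $\kappa$ at fixed $s$. At $\kappa=0$ it equals $e^{-\lambda(a+s)}$, and its derivative is

$$A_1(\lambda)=\theta'(1-e^{-s\lambda})-s\lambda(c_0+\ln\lambda)e^{-\lambda(a+s)},$$

where $c_0$ is a constant and $\theta'=d\theta/d\kappa<0$. For $0\le\kappa\le1$, $|\partial_\kappa A|$ is bounded by a constant times $(\lambda+\lambda^2)(1+|\ln\lambda|)$. Dominated convergence gives, uniformly on the window,

$$X(t)=X_{\rm ref}(t+a+s)+\kappa\int A_1e^{-\lambda t}\,\nu_\infty(d\lambda)+o(\kappa).$$

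Here $\nu_\infty=\nu$ in case (a), and $\nu_\infty=d\lambda/\lambda$ on $(0,\infty)$ in case (b).

Suppose that $m=o(\kappa)$ along a sequence. The curve $X_{\rm ref}$ is decreasing, with a slope locally bounded away from zero. Along a subsequence, the nearly optimal shifts must then satisfy $\phi=a+s+c\kappa+o(\kappa)$ for some $c$. Hence

$$\int\left[A_1(\lambda)+c\lambda e^{-\lambda(a+s)}\right]e^{-\lambda t}\,\nu_\infty(d\lambda)=0\qquad(t_1\le t\le t_2).$$

By analyticity and uniqueness of the Laplace transform, $A_1(\lambda)e^{\lambda(a+s)}/\lambda$ is constant on the support of $\nu_\infty$. But this function tends to $-\infty$ as $\lambda\to\infty$. This is a contradiction in case (b). In case (a), choose two rates at which the function takes different values. ∎

The order $1/\Lambda$ is therefore optimal in both (4) and the Corollary, even if the shift is fitted separately for each landscape. In one and the same logarithmically aging material, every negative cycle is a delay up to $O(B/\Lambda)$. Every fixed positive cycle below $T_0$ leaves a mismatch of order $B$.

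## 3. Comparison with other temperature cycling results

**Negative cycles.** The thermal activation estimate used for spin glasses replaces the cold stay by an effective time $\Gamma^{-1}(\Gamma\delta t)^{T_2/T_1}=\sigma\,\delta t$ [3,4]. This differs from $s\,\delta t$ by at most $2\delta t/\Lambda$, so the value of the delay in (2) is not new. What is new is that this one delay applies to the whole distribution on every landscape, with an error of optimal order.

The freezing picture behind Lemma 3 is that of Bouchaud, Dupuis, Hammann and Vincent [4], who argued it from a separation of time scales. No such separation is assumed here. Classical metastability theory [16] also gives Arrhenius time scales for general landscapes. It does so for a fixed landscape in the low-temperature limit, whereas our bounds allow the landscape to vary with $\Lambda$ and include nearly degenerate barriers.

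Prados and Brey [17] analyzed temperature jumps for general master equations, in linear response about equilibrium. Theorem 1 restricts neither the quench nor the cold step. The use of entropy production to control a response, as in Step 2, goes back to Cugliandolo, Dean and Kurchan [18].

For PMMA, ref. [2] used $T_1=365$ K and $\delta t=4$ h. We identify the dielectric loss with the mean of a state function, which presumes a probe period much shorter than the age. Fitting (2) to the shallowest cycle gives $\Lambda\simeq66$. The other four cycles then involve no free parameter:

| $T_2-T_1$ (K) | −5 | −12 | −22 | −30 | −32 |
|---|---|---|---|---|---|
| $-\tau/\delta t$, eq. (2) | 0.6 (fit) | 0.89 | 0.99 | 1.00 | 1.00 |
| $-\tau/\delta t$, ref. [2] | 0.6 | 1 ± 0.1 | 1 ± 0.1 | 1 ± 0.1 | 1 ± 0.1 |

The rapid saturation of $\tau$ was read in ref. [2] as a measure of how the landscape changes with temperature. Theorem 1 shows that fixed landscapes also saturate, on the scale $T_1-T_2\sim T_1/\Lambda$.

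The fitted value, however, corresponds to $\Gamma\sim10^{24}\ {\rm s}^{-1}$, which can only be an apparent frequency. A phonon frequency of $10^{13}\ {\rm s}^{-1}$ would give 0.42 and 0.74 for the first two entries. It is this quantitative excess, rather than saturation itself, that points beyond (1). The same diagnostic has been used for spin glasses [4].

Theorem 1 also limits the overshoot just after the return to $T_1$, by $C\eta K\ln N$. It does not exclude the memory anomalies seen in spin glasses [5], which may be large compared with the aging slope.

**Positive cycles.** It is well known that a distribution of relaxation times produces memory effects [9,10,17], and two-level systems were used for this purpose in ref. [4]. Theorem 2 quantifies the failure after the best shift has been applied. Its proof also identifies the form of the failure: in the observation window the sample ages logarithmically again, with slope $\theta B$ and from a lower level. This agrees qualitatively with ref. [2], where the heated sample lay below the reference curve and resembled a more slowly cooled one.

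## 4. Conclusion

We have proved that a negative temperature cycle acts as the delay (2) on every finite Arrhenius landscape with detailed balance. The error is at most $CK\ln^2N/\Lambda$ for any depth of the cycle, and the order $1/\Lambda$ cannot be improved. For positive cycles the corresponding statement is false, already with four states. The asymmetry observed in PMMA thus requires neither a hierarchical landscape nor a growing domain size.

The results assume sudden temperature steps and a landscape that does not depend on temperature. The Corollary also assumes independent regions. The powers of $N$ and $\ln N$ are not optimized, so the bounds explain the form of the PMMA data without certifying them numerically. Extending the uniform bound to finite cooling ramps, and to interacting systems of unbounded size, remains open.
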